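\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\al}{\alpha}
\newcommand*{\be}{\beta}
\newcommand*{\ga}{\gamma}
\newcommand*{\xr}{\xrightarrow}
\newcommand*{\xl}{\xleftarrow}
\newcommand*{\wh}{\widehat}

\begin{document}


\title[A short proof of Ringel's conjecture]{A short proof of Ringel's conjecture for domestic string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over any field, of the theorem of Puninski and Prest that every indecomposable pure
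injective module over a domestic string algebra is on Ringel's list.
\end{abstract}

\maketitle

\section{Introduction}\label{S-int}

The pure injective modules over a finite dimensional algebra are what one obtains from the finite dimensional modules
by forming direct products and then taking direct summands. Over a string algebra the finite dimensional
indecomposables are the string and band modules \cite{B-R}, and one may ask how much of this description survives.

Ringel \cite{Rin95} attached pure injective modules to eventually periodic infinite strings. He conjectured
\cite{Rin00} that, when the algebra is domestic, the only other infinite dimensional indecomposable pure injectives are
the Pr\"ufer, adic and generic band modules. After partial results in \cite{B-P}, \cite{P-P04}, \cite{Har} and
\cite{Pun14}, the conjecture was proved by Puninski and Prest \cite{P-P16}. Their proof, the only one we know of, is a
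reduction to two earlier classifications: of one-sided modules \cite{P-P04}, and of modules over 1-domestic algebras
\cite{Pun14}. It also uses the classification of finite dimensional modules and their morphisms, and the combinatorics
of hammocks and bands from \cite{Sch97} and \cite{Pun07}. They put the length of the whole argument at some two
hundred pages, and ask for a more accessible one.

In this paper we prove the conjecture directly, using none of those results. All that we quote is collected in
Facts \ref{general} and \ref{pid}: two general properties of pure injective modules, and the classical theory of these
modules over a principal ideal domain.

For a string $w$ and a module $M$ we consider a natural map $\partial\colon U_w(M)\to W_w(M)$, essentially the map from
the limit to the colimit of $M$ along $w$. Over a domestic algebra there are only countably many strings, and this
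forces $\partial\neq 0$ for some $w$ whenever $M$ is nonzero and pure injective. The shifts of $w$ make $U_w(M)$ and
$W_w(M)$ into modules over a principal ideal domain. Working over that ring we obtain from $U_w(M)$ a map $N\to M$, and
from $W_w(M)$ a map $M\to N$, where $N$ is on Ringel's list. Their composite is an automorphism of $N$.

The ingredients have several sources. The image of $\partial$ is a form of the refined functor in the functorial
filtration method \cite{G-P}, \cite{B-R}, \cite{CB18}, and the map from limit to colimit appears in Kinser's work on rank
functors \cite{Kin}. The closest earlier argument is that of Bennett-Tennenhaus and Crawley-Boevey \cite{B-C}, who use
functorial filtrations to classify the $\Sigma$-pure injective modules over any string algebra. That class omits the
adic, direct product and mixed modules. Lemma \ref{periodic} takes the place of their splitting theorem for linear
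relations. The Mayer--Vietoris sequence in its proof is borrowed from Novikov homology (see \cite{Ran}, and
\cite{B-H} for the link with linear relations). The shift endomorphisms, and the use of power series in them, are
Ringel's \cite{Rin95}. Proposition \ref{exists} corresponds to the existence of homogeneous elements, derived in
\cite[\S 4]{P-P16} from Harland's thesis \cite{Har}, and Lemma \ref{rigid} adapts the graph map argument of \cite{CB89}.

We never assume that $M$ is indecomposable. So the same proof gives a second theorem of \cite{P-P16}, that a domestic
string algebra has no superdecomposable pure injective module.

\section{Basics}\label{S-bas}

Throughout, $K$ is an arbitrary field and $A=KQ/I$ is a finite dimensional \emph{string algebra}. Thus $I$ is generated
by paths of length at least 2, no vertex of $Q$ is the source of three arrows or the target of three arrows, and for
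each arrow $\ga$ there is at most one arrow $\be$ with $\be\ga\neq 0$ and at most one arrow $\al$ with $\ga\al\neq 0$.
Here $\be\ga$ means $\ga$ followed by $\be$. Modules are left modules unless we say otherwise.

We regard a \emph{string} as a labelled line. Its \emph{nodes} form a nonempty interval in $\Z$, finite or infinite, and
each node $i$ lies over a vertex of $Q$, whose idempotent we denote by $e_i$. Consecutive nodes are joined by one
directed \emph{edge}, labelled by an arrow between the corresponding vertices. Two edges which both enter, or both
leave, a node must have different labels, and the label of every directed path must be nonzero in $A$. In the usual
notation an $\al$-edge is the letter $\al$ if it points to the left, and $\al^{-1}$ if it points to the right. For
instance, over the Kronecker algebra the string $(\al\be^{-1})^{\infty}$ is
$$
0\xl{\ \al\ }1\xr{\ \be\ }2\xl{\ \al\ }3\xr{\ \be\ }4\xl{\ \al\ }\cdots .
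$$

An \emph{isomorphism} of strings is a translation or reflection which preserves all these data. A string with an edge is
not preserved by any reflection, since that would reverse an edge or interchange the two edges at a node. So a string has
no nontrivial automorphism unless its nodes are all of $\Z$ and it is preserved by a nonzero translation. Only in that
case do we call it \emph{periodic}.

\begin{lemma}\label{prolong}
Let $i$ be an endpoint of a string with at least one edge. The string can be prolonged at $i$ in at most one way by an
edge entering $i$, and in at most one way by an edge leaving $i$. If both are possible, with labels $\al$ and $\be$
respectively, then $\be\al=0$.
\end{lemma}
\begin{proof}
Suppose that the existing edge enters $i$ and has label $\ga$. Then $\al$ is determined by $\al\neq\ga$, and $\be$ by
$\be\ga\neq 0$. Together these conditions give $\be\al=0$. The other case is dual.
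\end{proof}

A \emph{band} is a word $\al\cdots\be^{-1}$ which is not a proper power and all of whose powers are strings. The algebra
$A$ is \emph{domestic} if no two bands begin with the same arrow. \textbf{From now on $A$ is domestic.} We use this only
through the following observation of Ringel \cite{Rin95}.

\begin{lemma}\label{count}
Every string is eventually periodic in each direction in which it is infinite. In particular there are only countably
many strings.
\end{lemma}
\begin{proof}
Let the string be infinite to the right. Directed paths have bounded length, so some subword $\be^{-1}\al$ occurs
infinitely often to the right. Cut the string in the middle of each occurrence. No directed path passes through a cut,
so all powers of a piece between successive cuts are strings. Each piece is therefore a power of the unique band
beginning with $\al$.
\end{proof}

For a string $w$ let $S=S(w)$ be the vector space with a basis element $b_i=e_ib_i$ for each node $i$, and let
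$P=P(w)=\prod_i Kb_i$. We write $y_i$ for the $i$th coordinate of $y\in P$. Then $S\subseteq P$ are modules, with an arrow
$\al$ acting by
\begin{equation}\label{action}
\begin{aligned}
&\al b_i=b_j\ \text{ and }\ (\al y)_j=y_i&&\text{if there is an edge } i\xr{\al}j,\\
&\al b_i=0&&\text{if no $\al$-edge leaves $i$},\\
&(\al y)_j=0&&\text{if no $\al$-edge enters $j$}.
\end{aligned}
\end{equation}
The coordinate functions $b_i^*$ on $P$ span a right $A$-module, which we denote by $S^{\vee}$.

Suppose that $w$ is not periodic and is infinite to the right, with eventual period $n$. Its right \emph{tail} is the
largest interval $J=[a,\infty)$ on which it has period $n$. The tail is \emph{expanding} if the edge between $a+n-1$ and
$a+n$ points to the right, and \emph{contracting} otherwise. None of this depends on the choice of $n$. Left tails are
treated by reflection. For any non-periodic string $w$, finite ones included, Ringel's module is
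$$
M_w=\{y\in P(w)\mid y \text{ has finite support on each contracting tail}\}.
$$

Suppose next that $w$ is periodic, with least period $n$; so $w$ repeats a band in both directions. Setting
$Tb_i=b_{i+n}$ makes $S$ a bimodule over $A$ and $R=K[T,T^{-1}]$, free of rank $n$ over $R$. The \emph{band modules} of $w$
are the modules $S\otimes_R V$, where $V$ is one of
\begin{equation}\label{list}
R/\pi^k\ \ (k\geq 1),\qquad \varinjlim_k R/\pi^k,\qquad \wh R_{\pi}=\varprojlim_k R/\pi^k,\qquad
\operatorname{Frac}R,
\end{equation}
and $\pi\in R$ is irreducible. These are the finite dimensional, Pr\"ufer, adic and generic band modules respectively;
note that $S\otimes_R-$ commutes with both kinds of limit.

\emph{Ringel's list} consists of the modules $M_w$ and the band modules.

\begin{conj}[Ringel \cite{Rin00}]\label{conj}
Every indecomposable pure injective module over a domestic string algebra is isomorphic to one on this list.
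\end{conj}

\section{Pure injective modules}\label{S-pi}

An embedding of modules is \emph{pure} if it remains an embedding after tensoring with any right module, and a module is
\emph{pure injective} if it is injective with respect to pure embeddings. We need the following standard results.

\begin{fact}[see {\cite[\S 4.3]{Pre}}]\label{general}
Let $M$ be a pure injective module over any ring.

(i) A system of linear equations with constants in $M$, in any number of unknowns, is solvable in $M$ provided that each
finite subsystem is.

(ii) If $M$ is indecomposable then $\End M$ is local.
\end{fact}

\begin{fact}[see \cite{Kap}, {\cite[\S 5.2]{Pre}}]\label{pid}
Let $R$ be a principal ideal domain which is not a field.

(i) Divisible modules are injective. An embedding with torsion-free cokernel is pure, and so is the canonical map
$R\to\prod_{\pi}\wh R_{\pi}$, where the product has one factor for each maximal ideal.

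(ii) The modules \eqref{list} are indecomposable and pure injective, and every nonzero pure injective $R$-module has one of
them as a direct summand.
\end{fact}

If $B$ is a $\Lambda$-$\Gamma$-bimodule then $B\otimes_{\Gamma}-$ preserves pure embeddings. By adjunction,
\begin{equation}\label{hom}
M \text{ pure injective over } \Lambda\ \Longrightarrow\ \Hom_{\Lambda}(B,M) \text{ pure injective over } \Gamma.
\end{equation}

We will write each module on Ringel's list both as a tensor product and as a module of homomorphisms. The first
description gives maps out of the module, and the second gives maps into it.

For a band module $N=S\otimes_R V$ this is immediate. Each $y\in N$ is uniquely a sum $\sum b_j\otimes y_j$ over any given
$n$ consecutive nodes. The coordinate $y_j\in V$ depends only on $y$ and $j$, and $y_{j-n}=Ty_j$. Sending $y$ to the map
$b_j^*\mapsto y_j$ gives an isomorphism
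\begin{equation}\label{band}
N=S\otimes_R V\cong\Hom_R(S^{\vee},V),
\end{equation}
where $T$ acts on $S^{\vee}$ by precomposition, $b_j^*\mapsto b_{j-n}^*$.

Now let $w$ be non-periodic, with a right tail $J=[a,\infty)$ of period $n$. Call $H=[a+n,\infty)$ its \emph{far part}, and
let $\be$ be the label of the edge between $a+n-1$ and $a+n$. The strings on $J$ and $H$ are isomorphic. By Lemma
\ref{prolong} and the maximality of $J$, an edge between $a-1$ and $a$ must point in the opposite direction to this
$\be$-edge. So restriction, translation and extension by zero define an $A$-endomorphism $\tau$ of $P$, the \emph{shift} of
the tail:
$$
\begin{aligned}
&P\to P(J)\cong P(H)\to P&&\text{if the tail is expanding},\\
&P\to P(H)\cong P(J)\to P&&\text{if it is contracting}.
\end{aligned}
$$
Since the edge to the right of $a$ is a copy of the edge to the right of $a+n$, we also see that
\begin{equation}\label{break}
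\begin{aligned}
&\text{no $\be$-edge enters $a$ in the expanding case},\\
&\text{no $\be$-edge leaves $a$ in the contracting case}.
\end{aligned}
\end{equation}

The same applies to a left tail. If there are two tails, take for $n$ a common period so large that the far part of each
is disjoint from the other tail. Let $t$ be the sum of the shifts of the tails of $w$; if $w$ is finite then $t=0$. The
map $t$ preserves $S$, and acts on $S^{\vee}$ by precomposition. For instance, for the Kronecker string drawn above, $S$ is
the representation $K[t]\rightrightarrows K[t]$ with $\al=1$ and $\be=t$, and $M_w$ is its $t$-adic completion.

Let $E=K[t,t^{-1}]/tK[t]$, an injective $K[t]$-module, and let $c\colon E\to K$ take the constant coefficient.

\begin{lemma}\label{shift}
Let $w$ be a non-periodic string.

(i) $K[[t]]$ acts on $M_w$ by $A$-endomorphisms, and multiplication gives an isomorphism
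$S\otimes_{K[t]}K[[t]]\to M_w$.

(ii) The map $\phi\mapsto(c\phi(b_j^*))_j$ is an isomorphism $\Hom_{K[t]}(S^{\vee},E)\to M_w$.
\end{lemma}
\begin{proof}
(i) Let $P_0\subseteq P$ consist of the elements supported on the far parts of the expanding tails, and put
$S_0=S\cap P_0$. Then $M_w=S+P_0$. On $P_0$ the map $t$ moves coordinates $n$ places outwards, so $S_0$ is a free
$K[t]$-module of finite rank and $P_0=S_0\otimes_{K[t]}K[[t]]$.

On $M_w/P_0\cong S/S_0$ the expanding shifts vanish. A contracting shift is locally nilpotent on $S$, and the product of two
different contracting shifts is zero. Hence each element of $S/S_0$ is killed by a power of $t$. Thus, for $y\in M_w$, the
elements $t^ky$ eventually lie in $P_0$, and each coordinate of $t^ky$ is eventually zero. This defines the action of
$K[[t]]$. It also shows that $S/S_0$ is unchanged by tensoring with $K[[t]]$, so the five lemma gives the isomorphism.

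(ii) Composition with $c$ identifies $\Hom_{K[t]}(S^{\vee},E)$ with the set of linear forms $\psi$ on $S^{\vee}$ such that,
for each $z$, we have $\psi(t^kz)=0$ for large $k$. The inverse sends $\psi$ to $z\mapsto\sum_{k\geq 0}\psi(t^kz)t^{-k}$.
In terms of $P=\Hom_K(S^{\vee},K)$, these are the $y\in P$ for which each coordinate of $t^ky$ is eventually zero. We have
just seen that the elements of $M_w$ have this property. Conversely, if $j$ is in the far part of a contracting tail, say
on the right, then $(t^ky)_j=y_{j+kn}$. So the property forces $y$ to have finite support on that tail.
\end{proof}

From now on we use one notation for every module $N$ on the list. We put $V=K$ if $N=M_w$, and write $b_jv$ for
$b_j\otimes v$ if $N$ is a band module. In both cases $N$ has elements $b_jv$ for $v\in V$, each $y\in N$ has coordinates
$y_j\in V$, and the rules \eqref{action} hold with $b_iv$, $b_jv$ in place of $b_i$, $b_j$.

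\begin{cor}\label{expand}
Every module $N$ on Ringel's list is pure injective. Each $y\in N$ is a finite sum $\sum_j h_j(b_jy_j)$ with
$h_j\in\End_A N$.
\end{cor}
\begin{proof}
The first claim follows from \eqref{hom}, \eqref{band} and Lemma \ref{shift}(ii). The second is clear for band modules. For
$M_w$, divide the far part of each expanding tail into residue classes modulo $n$. If $y$ is nonzero on a class, and $j$ is
the innermost node of the class with $y_j\neq 0$, then this part of $y$ lies in $K[[t]]\,b_jy_j$. What remains of $y$ has
finite support.
\end{proof}

\section{Threads}\label{S-thr}

For a string $w$ and a module $M$ put $M_i=e_iM$ and
$$
U_w(M)=\Hom_A(S,M),\qquad W_w(M)=S^{\vee}\otimes_A M.
$$
We call the elements of $U_w(M)$ \emph{threads along $w$}, and write $[m]_i=b_i^*\otimes m$. A thread $x$ is a family of
elements $x_i=x(b_i)\in M_i$ satisfying the equations on the left below, and $W_w(M)$ is the quotient of $\bigoplus_i M_i$ by
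the relations on the right:
\begin{align}
&\al x_i=x_j,&&[m]_i=[\al m]_j\quad\text{for each edge } i\xr{\al}j;\tag{E}\\
&\al x_i=0\ \text{ if no $\al$-edge leaves $i$},&&[\al m]_i=0\ \text{ if no $\al$-edge enters $i$}.\tag{N}
\end{align}
By (E) the class $\partial x=[x_i]_i$ does not depend on $i$. We say that $x$ is \emph{null} if $\partial x=0$. Let $F_w(M)$
be the image of
$$
\partial\colon U_w(M)\to W_w(M),
$$
which we also regard as the space of threads modulo null threads. Then $F_w$ is an additive functor. If $w$ is periodic,
$R$ acts by $(Tx)_i=x_{i+n}$ and $T[m]_i=[m]_{i-n}$, so $\partial$ is $R$-linear and $F_w$ takes values in $R$-modules.

Most of the conditions (N) are redundant. Suppose that $w$ has an edge. For an endpoint $i$, put $M_i^-=\al M$ if $w$ can be
prolonged by an $\al$-edge entering $i$, and $M_i^-=0$ otherwise. Put $M_i^+=M_i\cap\ker\be$ if $w$ can be prolonged by a
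$\be$-edge leaving $i$, and $M_i^+=M_i$ otherwise. By Lemma \ref{prolong}, $M_i^-\subseteq M_i^+$.

\begin{lemma}\label{nodes}
Given (E), the conditions (N) at a node $i$ hold automatically if $i$ is not an endpoint. At an endpoint they reduce to
$x_i\in M_i^+$ and $[M_i^-]_i=0$.
\end{lemma}
\begin{proof}
Let $\be$ be an arrow starting at the vertex under $i$, which neither labels an edge leaving $i$ nor prolongs $w$ by such an
edge. We claim that $\be\rho=0$ for the label $\rho$ of some directed path in $w$ ending at $i$. At an endpoint, this is why
the prolongation fails. At any other node the two edges cannot both leave, since $\be$ would be a third arrow with the same
source. If both enter, then $\be$ annihilates one of their labels. If $\ga$ enters and $\ga'$ leaves, then $\ga'\ga\neq 0$
gives $\be\ga=0$. This proves the claim. By (E) we have $x_i\in\rho M$, so $\be x_i=0$.

Dually, if $\al$ ends at the vertex under $i$ and neither labels nor can supply an edge entering $i$, then $\rho\al=0$ for
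the label $\rho$ of a directed path from $i$ to some $j$. Hence $[\al m]_i=[\rho\al m]_j=0$.
\end{proof}

We will find a non-null thread by building its string one edge at a time. Fix $M$. A \emph{window} is a finite string $p$,
with at least one edge, in which none, one or both of the endpoints are declared \emph{open}. All other nodes are
\emph{closed}. We define threads along $p$, $W_p(M)$, $\partial$ and $F_p(M)$ as above, except that (N) is imposed only at
closed nodes. We call $p$ \emph{alive} if $F_p(M)\neq 0$.

At an open endpoint $i$ a window $p$ has up to three \emph{refinements}. We obtain $p^1$ by attaching an edge entering $i$,
$p^2$ by declaring $i$ closed, and $p^3$ by attaching an edge leaving $i$. In $p^1$ and $p^3$, which need not exist, the new
endpoint is open.

\begin{lemma}\label{refine}
Let $p$ be alive and let $i$ be an open endpoint. Then some refinement of $p$ at $i$ is alive. If only one refinement $q$ is
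alive, then restriction of threads induces an isomorphism $F_q(M)\to F_p(M)$.
\end{lemma}
\begin{proof}
Let $X\subseteq M_i$ consist of the values $x_i$ of threads along $p$, and let $Y$ be the kernel of $M_i\to W_p(M)$. First we
show that $Y\subseteq X$. Start at the other endpoint $j$, with the pair of subspaces $0\subseteq M_j$ if $j$ is open, and
$M_j^-\subseteq M_j^+$ if $j$ is closed. Walk to $i$, taking images along edges which point forwards and preimages along
edges which point backwards. By Lemma \ref{nodes}, the larger subspace becomes $X$. The smaller becomes $Y$, because adding a
backward edge leaves the quotient space $W$ unchanged, while adding a forward edge replaces it by its pushout along the
arrow. So $Y\subseteq X$, and $F_p(M)\cong X/Y$.

Now put $(Z_0,Z_1,Z_2,Z_3)=(0,M_i^-,M_i^+,M_i)$ and $X_k=Y+(X\cap Z_k)$, so that
$$
Y=X_0\subseteq X_1\subseteq X_2\subseteq X_3=X.
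$$
If $p^k$ does not exist then $Z_{k-1}=Z_k$. Suppose that it exists. By Lemma \ref{nodes} and the same description of adding
an edge, a thread $x$ along $p$ extends to $p^k$ if and only if $x_i\in Z_k$, and the kernel of $W_p(M)\to W_{p^k}(M)$ is
$[Z_{k-1}]_i$. So an extension of $x$ is null if and only if $x_i$ lies in $X\cap(Y+Z_{k-1})$, which is $X_{k-1}$ by the
modular law. Thus $x\mapsto x_i$ induces an isomorphism $F_{p^k}(M)\cong X_k/X_{k-1}$, and both assertions follow.
\end{proof}

\begin{prop}\label{exists}
If $M$ is a nonzero pure injective module, then $F_w(M)\neq 0$ for some string $w$.
\end{prop}
\begin{proof}
If every arrow annihilates $M$, a string with one node will do. Otherwise choose an arrow $\ga$ with $\ga M\neq 0$. The window
$0\xr{\ga}1$, with both endpoints open, is alive. Make it the root of a tree, in which the children of a window are its
alive refinements at one open endpoint. We refine at the left and right endpoints alternately for as long as both are open.
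By Lemma \ref{refine}, only windows without open endpoints are childless.

The union along a maximal branch is a string, each node of which is closed from some stage on. Different branches give
different strings, so by Lemma \ref{count} there are only countably many. Hence some window $p_0$ lies on just one maximal
branch: otherwise every window would have two incomparable descendants, and there would be $2^{\aleph_0}$ branches. Let
$p_0,p_1,\dots$ be this branch from $p_0$ onwards (it may be finite), and let $w$ be its union. By Lemma \ref{refine},
restriction induces isomorphisms $F_{p_k}(M)\to F_{p_0}(M)$ for all $k$.

Choose a non-null thread $x$ along $p_0$. We seek a thread $y$ along $w$ such that $y|_{p_0}-x$ is null. This is a system of
$A$-linear equations, because nullity along $p_0$ is expressed by finitely many equations in finitely many auxiliary
unknowns. Every finite subsystem belongs to the same problem for some $p_k$ in place of $w$, and so is solvable. By Fact
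\ref{general}(i), $y$ exists. Its restriction to each $p_k$ is non-null. Since $W_w(M)=\varinjlim W_{p_k}(M)$, it follows that
$y$ is non-null.
\end{proof}

Next we evaluate these functors on the list. For the rest of this section $N$ is a module on Ringel's list, with string $w$
and coordinates in $V$.

\begin{lemma}\label{rigid}
Let $x$ be a non-null thread in $N$ along a string $u$, and let $i$ be a node of $u$. Then there is an isomorphism
$\sigma\colon u\to w$ with $(x_i)_{\sigma(i)}\neq 0$.
\end{lemma}
\begin{proof}
Expand $x_i$ as in Corollary \ref{expand}. Since $[x_i]_i\neq 0$ and $W_u$ is a functor, there is a node $j$ of $w$ such that
$v=(x_i)_j$ satisfies $[b_jv]_i\neq 0$; in particular $v\neq 0$. Say that a node $k$ of $u$ \emph{matches} a node $l$ of $w$ if
$$
(x_k)_l=v\qquad\text{and}\qquad [b_lv]_k\neq 0.
$$
So $i$ matches $j$, and matching nodes lie over the same vertex. Suppose that $k$ matches $l$. We compare the edges at these
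nodes using \eqref{action}, (E) and (N).

If $l\xr{\al}l'$ then $(\al x_k)_{l'}=v\neq 0$, so an $\al$-edge leaves $k$. If $k\xr{\al}k'$ then
$[\al b_lv]_{k'}=[b_lv]_k\neq 0$, so an $\al$-edge leaves $l$. When these edges exist, the same two equalities show that $k'$
matches $l'$.

If $k'\xr{\al}k$ then $(\al x_{k'})_l=v\neq 0$, so an $\al$-edge enters $l$. If $l'\xr{\al}l$ then
$[\al b_{l'}v]_k=[b_lv]_k\neq 0$, so an $\al$-edge enters $k$. Again $k'$ matches $l'$.

Thus the edges at matching nodes correspond, with their labels and directions, and lead to matching nodes. Walking away from
$i$ and $j$ in both directions, we obtain an isomorphism $\sigma$ with $\sigma(i)=j$.
\end{proof}

\begin{cor}\label{indec}
The map $v\mapsto[b_iv]_i$ is an isomorphism $V\to F_w(N)$, whose inverse is the restriction of the map
$\delta\colon W_w(N)\to V$, $[y]_j\mapsto y_j$. The module $N$ is indecomposable.
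\end{cor}
\begin{proof}
The map $\delta$ is well defined by \eqref{action}, and is $R$-linear if $w$ is periodic. For $v\in V$ the family $(b_jv)_j$ is
a thread, so $[b_iv]_i\in F_w(N)$, and $\delta[b_iv]_i=v$. It remains to see that $\delta$ is injective on $F_w(N)$. If
$\partial x\neq 0$ then, by Lemma \ref{rigid}, $(x_i)_{\sigma(i)}\neq 0$ for an automorphism $\sigma$ of $w$. Either $\sigma$ is the
identity, or $w$ is periodic and this coordinate differs from $(x_i)_i$ by a power of $T$. In both cases
$\delta\partial x=(x_i)_i\neq 0$.

Suppose that $N=N'\oplus N''$. Since $F_w(N)\cong V$ is indecomposable (over $K$ or $R$, as appropriate), we may assume that
$F_w(N')=0$. By Lemma \ref{rigid}, $F_u(N')=0$ for every $u\not\cong w$ as well. But $N'$ is pure injective, so $N'=0$ by
Proposition \ref{exists}.
\end{proof}

\section{Main result}\label{S-main}

We can now prove Conjecture \ref{conj}, in the following form.

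\begin{theorem}\label{main}
Every nonzero pure injective module $M$ over a domestic string algebra has a direct summand on Ringel's list. The
indecomposable pure injective modules are therefore exactly those on the list.
\end{theorem}

By Proposition \ref{exists} we may fix a string $w$ with $F_w(M)\neq 0$. Write $U$, $W$ and $F$ for $U_w(M)$, $W_w(M)$ and
$F_w(M)$. In the next two lemmas we find a module $N$ on the list, with string $w$, and homomorphisms $f\colon N\to M$ and
$g\colon M\to N$ such that
\begin{equation}\label{diag}
\bigl(gf(b_iv)\bigr)_i=v\qquad\text{for all nodes $i$ and all } v\in V.
\end{equation}

\begin{lemma}\label{periodic}
If $w$ is periodic, then such $f$ and $g$ exist for some band module $N=S\otimes_R V$.
\end{lemma}
\begin{proof}
Let $G_i\subseteq M_i\oplus M_{i+1}$ be the graph of the arrow on the edge between $i$ and $i+1$. Let $L$ be the two-term complex
$$
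d\colon\prod_{i\in\Z}G_i\longrightarrow\prod_{i\in\Z}M_i,
$$
where a pair $(m,m')\in G_i$ contributes $-m$ in position $i$ and $m'$ in position $i+1$. It is a complex of $R$-modules, with
$T$ moving entries $n$ places to the left. Let $L^-$, $L^+$ and $L^0$ be the subcomplexes of families whose support is
respectively bounded above, bounded below and finite. As $w$ has no endpoints, Lemma \ref{nodes} shows that $U$ is the kernel
of $d$ on $L$ and that $W$ is the cokernel of $d$ on $L^0$. The snake lemma, applied to
$0\to L^0\to L^-\oplus L^+\to L\to 0$, gives an exact sequence
$$
\ker(d\,|\,L^-\oplus L^+)\longrightarrow U\xr{\ \partial\ }W\longrightarrow\coker(d\,|\,L^-\oplus L^+).
$$
The connecting map is $\partial$ because $d$ sends the part of a thread $x$ on the edges to the left of $0$ to the single entry
$x_0$ in position $0$.

Now $L^-$ and $L^+$ are complexes of vector spaces over the Laurent series fields $K((T))$ and $K((T^{-1}))$ respectively. So
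every nonzero element of $R$ acts invertibly on the two outer terms. Hence $\ker\partial$ is divisible and $W/F$ is
torsion-free.

We apply Fact \ref{pid}. Since $\ker\partial$ is injective, the surjection $U\to F$ splits. By \eqref{hom} the $R$-module $U$ is
pure injective, so $F$ is too. The inclusion $F\to W$ is pure, and therefore it also splits. Choose a direct summand $V$ of $F$
from among the modules \eqref{list}. The splittings give $R$-linear maps $\lambda\colon V\to U$ and $\mu\colon W\to V$ with
$\mu\partial\lambda=1_V$. By \eqref{band} and adjunction, these correspond to homomorphisms $f\colon N\to M$ and
$g\colon M\to N$, with
$$
f(b_iv)=\lambda(v)_i,\qquad g(m)_i=\mu[m]_i.
$$
Then $(gf(b_iv))_i=\mu\partial\lambda(v)=v$.
\end{proof}

\begin{lemma}\label{nonperiodic}
If $w$ is not periodic, then such $f$ and $g$ exist for $N=M_w$.
\end{lemma}
\begin{proof}
The actions of $t$ on $S$ and $S^{\vee}$ make $U$ and $W$ into $K[t]$-modules. We claim that $\partial(tx)=0$ and
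$t\,\partial x=0$ for every thread $x$. It is enough to check this for the shift $\tau$ of one tail, say $[a,\infty)$, and we
do so at the node $a$, using \eqref{break}. If the tail is expanding, then
$$
\partial(x\tau)=[x_{a+n}]_a=[\be x_{a+n-1}]_a=0,
$$
and $\tau[x_a]_a=0$ because $b_a^*\tau=0$. If it is contracting, then $\partial(x\tau)=0$ because $\tau b_a=0$, and
$$
\tau[x_a]_a=[x_a]_{a+n}=[\be x_a]_{a+n-1}=0.
$$

Now choose a non-null thread $x$. The product of the completions of $K[t]$ at its maximal ideals has the form
$K[[t]]\times R'$, where $t$ is invertible in $R'$. By \eqref{hom} the $K[t]$-module $U$ is pure injective, so by Fact
\ref{pid}(i) the map $K[t]\to U$, $1\mapsto x$, extends to this product. Let $\lambda\colon K[[t]]\to U$ be the restriction of
an extension to the first factor. Then $x-\lambda(1)$ lies in the image of $R'$, hence in $tU$. By the claim,
$\partial\lambda(1)=\partial x$.

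The element $\partial x$ is nonzero and is killed by $t$. As $E$ is injective, there is a $K[t]$-linear map
$\mu\colon W\to E$ sending $\partial x$ to the class of $1$.

By Lemma \ref{shift} and adjunction, $\lambda$ and $\mu$ correspond to homomorphisms $f\colon M_w\to M$ and
$g\colon M\to M_w$, with
$$
f(b_i)=\lambda(1)_i,\qquad g(m)_i=c\mu[m]_i.
$$
Then $(gf(b_i))_i=c\mu\partial\lambda(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{indec}, equation \eqref{diag} says that $gf$ induces the identity on $F_w(N)\neq 0$. So $1-gf$ induces zero
there, and is not an automorphism of $N$. By Corollaries \ref{expand} and \ref{indec}, the module $N$ is pure injective and
indecomposable, so $\End_A N$ is local. Hence $gf$ is an automorphism, and $N$ is isomorphic to a direct summand of $M$. If $M$
is indecomposable then $M\cong N$. Conversely, the same two corollaries show that every module on the list is an
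indecomposable pure injective.
\end{proof}

A nonzero module is \emph{superdecomposable} if it has no indecomposable direct summand. Theorem \ref{main} thus contains the
following result of \cite{P-P16} as well.

\begin{cor}
A domestic string algebra has no superdecomposable pure injective module.
\end{cor}

\begin{thebibliography}{99}

\bibitem{B-C} R.~Bennett-Tennenhaus, W.~Crawley-Boevey, $\Sigma$-pure-injective modules for string algebras and linear
relations, J. Algebra, 513 (2018), 177--189; arXiv:1705.10145.

\bibitem{B-H} D.~Burghelea, S.~Haller, Graph representations and topology of real and angle valued maps, arXiv:1202.1208.

\bibitem{B-P} K.~Burke, M.~Prest, The Ziegler and Zariski spectra of some domestic string algebras, Algebr. Represent.
Theory, 5 (2002), 211--234.

\bibitem{B-R} M.C.R.~Butler, C.M.~Ringel, Auslander--Reiten sequences with few middle terms and applications to string
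algebras, Comm. Algebra, 15 (1987), 145--179.

\bibitem{CB89} W.~Crawley-Boevey, Maps between representations of zero-relation algebras, J. Algebra, 126 (1989), 259--263.

\bibitem{CB18} W.~Crawley-Boevey, Classification of modules for infinite-dimensional string algebras, Trans. Amer. Math.
Soc., 370 (2018), 3289--3313; arXiv:1308.6410.

\bibitem{G-P} I.M.~Gelfand, V.A.~Ponomarev, Indecomposable representations of the Lorentz group, Russian Math. Surveys,
23 (1968), 1--58.

\bibitem{Har} R.J.~Harland, Pure injective modules over tubular algebras and string algebras, PhD Thesis, University of
Manchester, 2011.

\bibitem{Kap} I.~Kaplansky, Infinite Abelian Groups, revised edition, University of Michigan Press, 1969.

\bibitem{Kin} R.~Kinser, The rank of a quiver representation, J. Algebra, 320 (2008), 2363--2387; arXiv:0711.1135.

\bibitem{Pre} M.~Prest, Purity, Spectra and Localisation, Encyclopedia of Mathematics and its Applications, Vol.~121,
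Cambridge University Press, 2009.

\bibitem{P-P04} M.~Prest, G.~Puninski, One-directed indecomposable pure injective modules over string algebras, Colloq.
Math., 101 (2004), 89--112.

\bibitem{Pun07} G.~Puninski, Band combinatorics of domestic string algebras, Colloq. Math., 108 (2007), 285--296.

\bibitem{Pun14} G.~Puninski, Pure injective indecomposable modules over 1-domestic string algebras, Algebr. Represent.
Theory, 17 (2014), 643--673.

\bibitem{P-P16} G.~Puninski, M.~Prest, Ringel's conjecture for domestic string algebras, Math. Z., 282 (2016), 61--77;
arXiv:1407.7470.

\bibitem{Ran} A.~Ranicki, Finite domination and Novikov rings, Topology, 34 (1995), 619--632.

\bibitem{Rin95} C.M.~Ringel, Some algebraically compact modules. I, pp.~419--439 in: Abelian Groups and Modules, eds.
A.~Facchini and C.~Menini, Kluwer, 1995.

\bibitem{Rin00} C.M.~Ringel, Infinite length modules. Some examples as introduction, pp.~1--73 in: Infinite Length Modules,
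eds. H.~Krause and C.M.~Ringel, Birkh\"auser, 2000.

\bibitem{Sch97} J.~Schr\"oer, Hammocks for string algebras, PhD Thesis, Bielefeld, 1997.

\end{thebibliography}

\end{document}
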